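\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf b_\theta}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of a Minkowski-type inequality]{A short proof of the Minkowski-type inequality for capillary hypersurfaces in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Weng and Xia proved that a flow of inverse mean curvature type deforms every star-shaped, strictly mean convex capillary hypersurface in a half-space to a spherical cap, and deduced a Minkowski-type inequality. We give a shorter proof of both results, for all contact angles and including the equality case. The linearized level set equation yields the first order estimates and the monotonicity together. The curvature estimate then follows from the linear De Giorgi--Nash theorem by interpolation.
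\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$ and $\theta\in(0,\pi)$, and write $\R^{n+1}_+=\{x_{n+1}>0\}$ and $\be=(0,\dots,0,-1)$. A smooth compact embedded hypersurface $\Sigma\subset\overline{\R^{n+1}_+}$ with boundary on $\p\R^{n+1}_+$ is \emph{capillary} if its outward unit normal satisfies $\ip{\nu}{\be}=-\cos\theta$ along $\p\Sigma$. It is \emph{star-shaped} if it is a smooth radial graph over the closed upper hemisphere $S$. We denote by $h$ its second fundamental form and by $H=\tr h$ its mean curvature. It is \emph{mean convex} if $H\ge0$, and strictly so if $H>0$. The model examples are the spherical caps
\[
\C_{\theta,r}=\{x\in\overline{\R^{n+1}_+}:\ |x-r\cos\theta\,\be|=r\}
\]
and their horizontal translates. The caps $\C_{\theta,r}$ are stationary under the flow
\begin{equation}\label{flow}
(\p_tx)^\perp=\Big(\frac{n(1+\cos\theta\ip{\nu}{\be})}{H}-\ip{x}{\nu}\Big)\nu,
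\qquad \ip{\nu}{\be}=-\cos\theta\ \text{ on }\p\Sigma_t .
\end{equation}

Let $\widehat{\p\Sigma}$ be the region of $\p\R^{n+1}_+$ bounded by $\p\Sigma$, and let $\bt$ be the volume enclosed by $\C_{\theta,1}$ and $\p\R^{n+1}_+$. The capillary area and the capillary total mean curvature are
\[
V(\Sigma)=|\Sigma|-\cos\theta\,|\widehat{\p\Sigma}|,\qquad
W(\Sigma)=\int_\Sigma H\,dA-\sin\theta\cos\theta\,|\p\Sigma|.
\]
The purpose of this note is to reprove the following two theorems of Wang, Weng and Xia \cite{WWX}.

\begin{thm}\label{thm1}
Let $\Sigma_0$ be a star-shaped, strictly mean convex capillary hypersurface with contact angle $\theta\in(0,\pi)$. Then flow \eqref{flow} starting from $\Sigma_0$ exists for all time, with uniform $C^\infty$-estimates. As $t\to\infty$ it converges smoothly to the cap $\C_{\theta,r}$ determined by $(n+1)\bt r^n=V(\Sigma_0)$.
\end{thm}

As in \cite{WWX}, no higher compatibility conditions are imposed on $\Sigma_0$. The solution is therefore of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$, and the higher estimates are uniform on $[\tau,\infty)$ for each $\tau>0$.

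\begin{thm}\label{thm2}
Every star-shaped, mean convex capillary hypersurface $\Sigma$ with contact angle $\theta\in(0,\pi)$ satisfies
\begin{equation}\label{mink}
W(\Sigma)\ge n\big((n+1)\bt\big)^{\frac1n}\,V(\Sigma)^{\frac{n-1}n},
\end{equation}
with equality if and only if $\Sigma$ is a capillary spherical cap.
\end{thm}

For closed hypersurfaces, the flow result is due to Gerhardt \cite{Ger} and Urbas \cite{Urb}, and the inequality to Guan and Li \cite{GL}. In $\R^3$ star-shapedness has recently been removed from the latter \cite{LL}. The convex capillary case is treated in \cite{WWX1,HWYZ,MWWX}. For the class in Theorem \ref{thm2}, the only earlier proof we know is that of \cite{WWX}. It derives evolution equations for a series of geometric quantities, and proves H\"older continuity of the speed by an energy estimate for a quasilinear equation. For the monotonicity and the convergence it relies on \cite{WWX1}.

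Our proof rests on two observations. First, after undoing the normalization, the flow is described by a vector field $X$ that is tangent to $\p\R^{n+1}_+$. Differentiating its equation along $x$ and along $X$ gives a solution and a subsolution of one linear equation, and the boundary conditions are automatic. A single use of the divergence theorem then gives the preservation of star-shapedness, both bounds for $H$, the conservation of $V$ and the monotonicity of $W$. No Minkowski formula or capillary variational formula is needed.

Second, $q=|x|H$ solves a \emph{linear} equation in divergence form in which the second derivatives of the radial function occur only in the inhomogeneous term. If $K$ is the $C^2$ norm of the solution, linear theory bounds the $C^{2,\gamma}$ norm by $C(1+K)$, and interpolation bounds $K$. This replaces the nonlinear energy estimate. Convergence then follows from the strong maximum principle.

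Several ingredients come from earlier work. The two functions to which we apply the maximum principle appear in \cite{WWX}. The plan of reaching Schauder estimates through H\"older continuity of the gradient and of $H$ is that of \cite{Mar,Xia,WWX}. The level set formulation, and its use for gradient bounds, go back to Huisken and Ilmanen \cite{HI}; see \cite{DGX} for the anisotropic case, and \cite{AFM} for monotonicity via divergence identities. The gauge $F$ below is used for capillary problems in \cite{LXZ}. Our treatment of $H\ge0$ and of equality adapts \cite{GL}. None of these papers is needed for the proofs: we quote only maximum principles, interpolation, and the textbook results (P0)--(P3) stated below.

Section \ref{sec2} contains the first order estimates and the monotonicity. Section \ref{sec3} contains the curvature estimate and the proofs of the two theorems.

\section{Mean convexity and star-shapedness}\label{sec2}

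Let
\[
F(\xi)=|\xi|+\cos\theta\ip{\xi}{\be}\ \ge\ (1-|\cos\theta|)|\xi|,\qquad \xi\in\R^{n+1}.
\]
The divergence theorem for $\be$ on the enclosed domain gives $\int_\Sigma\ip{\nu}{\be}=-|\widehat{\p\Sigma}|$. For the tangential part of $\be$ on $\Sigma$ it gives $\int_\Sigma H\ip{\nu}{\be}=-\sin\theta\,|\p\Sigma|$. Hence
\begin{equation}\label{VW}
V(\Sigma)=\int_\Sigma F(\nu)\,dA,\qquad W(\Sigma)=\int_\Sigma HF(\nu)\,dA .
\end{equation}
On $\C_{\theta,r}$ we have $H=n/r$ and $\ip{x}{\nu}=rF(\nu)$. So this cap is stationary, has $V=(n+1)\bt r^n$ and $W=nV/r$, and gives equality in \eqref{mink}.

\subsection{The scalar equation}
Write $\Sigma=\{e^{\varphi(z)}z: z\in S\}$, and let $\n$ and $\dive$ refer to the round metric of $S$. Set
\[
v=\sqrt{1+|\n\varphi|^2},\qquad a=\frac1v\Big(I-\frac{\n\varphi\otimes\n\varphi}{v^2}\Big),\qquad m=F(z-\n\varphi),\qquad q=e^\varphi H .
\]
Then $\nu=(z-\n\varphi)/v$, $\ip{x}{\nu}=e^\varphi/v$, and
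\begin{equation}\label{q}
q=\frac nv-\dive\frac{\n\varphi}{v}=\frac nv-a^{ij}\varphi_{ij}.
\end{equation}
The outward conormal of $\p S$ is $\be$, and the capillary condition reads
\begin{equation}\label{bc}
\ip{\n\varphi}{\be}=v\cos\theta\quad\text{on }\p S .
\end{equation}
It is strictly oblique because $|\cos\theta|<1$. Flow \eqref{flow} becomes
\begin{equation}\label{scalar}
1+\varphi_t=\frac{nm}{q},
\end{equation}
which is parabolic where $q>0$. We use the usual local theory \cite[\S8.5]{Lun}, \cite[Ch.~IV]{LSU}.

\begin{itemize}
\item[(P0)] Consider a smooth equation $\varphi_t=G(z,\n\varphi,\n^2\varphi)$ with a smooth, strictly oblique boundary condition. If a smooth initial function satisfies the boundary condition and the equation is parabolic at it, then a solution exists for a short time. It is of class $C^{2+\alpha,1+\alpha/2}$, and smooth for $t>0$. Suppose a solution is bounded in some $C^{2+\gamma,1+\gamma/2}$ and its derivatives stay in a compact subset of the region of parabolicity. Then all its derivatives are bounded away from the initial time, and it extends past any finite time.
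\end{itemize}

Let $\varphi$ be the solution of \eqref{bc}, \eqref{scalar} with $q>0$ that starts from $\Sigma_0$, and let $[0,T)$ be its maximal interval. Let $\varphi_*$ be the stationary solution corresponding to $\C_{\theta,1}$.

\begin{prop}\label{comp}
For any solution with $q>0$, the maximum of $\varphi-\varphi_*$ over $S$ is nonincreasing in $t$ and the minimum is nondecreasing. If the maximum is constant on $[t_1,t_2]$, then $\varphi-\varphi_*$ is constant on $S\times[t_1,t_2]$.
\end{prop}

\begin{proof}
Write \eqref{scalar} as $q-nm/(1+\varphi_t)=0$. This expression involves only derivatives of $\varphi$. It is parabolic wherever $1+\varphi_t>0$, hence along the segment joining any two solutions. The difference of two solutions therefore solves a linear parabolic equation with a homogeneous oblique boundary condition, both without zeroth order terms. The weak and strong maximum principles and Hopf's lemma give the claims, and also uniqueness.
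\end{proof}

\subsection{Evolution equations}
The dilated hypersurfaces $\Gamma_t=e^t\Sigma_t$ move with normal speed $nF(\nu)/H$. Since $1+\varphi_t>0$, they foliate a region of $\overline{\R^{n+1}_+}$. Define $u$ there by $u=t$ on $\Gamma_t$; it is smooth where $0<u<T$. In this subsection $\nu,h,H$ belong to the level sets of $u$, while $D$ and $\Div$ are Euclidean. The speed of the level sets is $1/|Du|$, so $H=nF(Du)$. Put
\[
X=DF(Du)=\nu+\cos\theta\,\be,\qquad A=D^2F(Du)=\frac{I-\nu\otimes\nu}{|Du|}.
\]
Then $A\ge0$, $A\,Du=0$, $DX=A\,D^2u$, and the flow takes the form
\begin{equation}\label{level}
\Div X=H=n\ip{X}{Du},\qquad \ip{X}{\be}=0\ \text{ on }\p\R^{n+1}_+ .
\end{equation}
Its linearization consists of the operator and the boundary condition
\[
L\psi=\Div(A\,D\psi)-n\ip{X}{D\psi},
\]
\begin{equation}\label{conormal}
\ip{A\,D\psi}{\be}=0\quad\text{on }\p\R^{n+1}_+ .
\end{equation}

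\begin{prop}\label{evol}
The functions $w=\ip{x}{Du}$ and $e^uH$ satisfy \eqref{conormal}, and
\[
Lw=0,\qquad L(e^uH)=e^u\big(n|h|^2-H^2\big)\ge0 .
\]
\end{prop}

\begin{proof}
We have $Dw=Du+D^2u\,x$ and $DH=nD^2u\,X$. Therefore
\[
A\,Dw=D_xX,\qquad A\,D(e^uH)=ne^uD_XX,\qquad n\ip{X}{Dw}=H+D_xH .
\]
Both $x$ and $X$ are tangent to $\p\R^{n+1}_+$, on which $\ip{X}{\be}$ vanishes. This proves \eqref{conormal}.

For any vector field $Y$ we have $\Div(D_YX)=D_YH+\tr(DX\,DY)$. Taking $Y=x$ gives $Lw=0$. Taking $Y=X$ and using $\tr(D\nu\,D\nu)=|h|^2$ gives $LH=n|h|^2$. Finally, $A\,Du=0$ and \eqref{level} give $L(e^uH)=e^u(LH-H^2)$.
\end{proof}

\subsection{Monotonicity and first order estimates}

\begin{prop}\label{mono}
If $\psi\in C^2$ satisfies $L\psi\ge0$ and \eqref{conormal}, then
\[
e^{-nt}\int_{\Gamma_t}\psi F(\nu)\,dA\qquad\text{and}\qquad\max_{\Gamma_t}\psi
\]
are nonincreasing on $(0,T)$.
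\end{prop}

\begin{proof}
By \eqref{level} and $A\,Du=0$, the field $Z=e^{-nu}(A\,D\psi-n\psi X)$ satisfies $\Div Z=e^{-nu}L\psi\ge0$. It is tangent to $\p\R^{n+1}_+$, and $\ip{Z}{\nu}=-ne^{-nu}\psi F(\nu)$. The divergence theorem on $\{s<u<t\}$ proves the first claim.

For the second, let $k=\max_{\Gamma_s}\psi$ and $\chi(y)=(y-k)_+^3$. Then $\chi(\psi)$ satisfies \eqref{conormal}, and
$L\chi(\psi)=\chi'L\psi+\chi''\ip{A\,D\psi}{D\psi}\ge0$.
By the first claim, $\chi(\psi)$ vanishes on $\Gamma_t$ for all $t\ge s$.
\end{proof}

\begin{cor}\label{first}
Along flow \eqref{flow}, $V(\Sigma_t)$ is constant and $W(\Sigma_t)$ is nonincreasing. Moreover, there is a constant $C$, depending only on $\Sigma_0$, such that
\begin{equation}\label{C1}
|\varphi|+|\n\varphi|\le C,\qquad C^{-1}\le q\le C\qquad\text{on }S\times[0,T).
\end{equation}
\end{cor}

\begin{proof}
After rescaling $\Gamma_t$ to $\Sigma_t$, the measure $e^{-nt}dA$ becomes the area measure of $\Sigma_t$, and $e^uH$ becomes its mean curvature. Also
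\[
w=\frac{H\ip{x}{\nu}}{nF(\nu)}=\frac q{nm}.
\]
Apply Proposition \ref{mono} to $\pm1$, $e^uH$ and $\pm w$; all the quantities involved are continuous up to $t=0$. By \eqref{VW} we obtain the claims on $V$ and $W$, together with
\[
e^{-\varphi}q\le C,\qquad C^{-1}\le q/m\le C .
\]
Proposition \ref{comp} bounds $|\varphi|$. Hence $q\le C$, and so $m\le C$. Since $m\ge(1-|\cos\theta|)v$, we get $v\le C$ and $q\ge C^{-1}$.
\end{proof}

\section{Long-time existence and convergence}\label{sec3}

\subsection{The Schauder estimate}
We write $\|\cdot\|_k$ and $\|\cdot\|_{k,\gamma}$ for the norms of $C^k(S)$ and $C^{k,\gamma}(S)$. We need three classical estimates. In each of them the functions are smooth, and $B$ is symmetric with $\Lambda^{-1}I\le B\le\Lambda I$.

\begin{itemize}
\item[(P1)] \emph{De Giorgi--Nash} \cite[Ch.~III, Theorem 10.1]{LSU}. Let $J=B\n\psi+f$ and $|b|\le\Lambda$. Suppose that $\psi_t=\dive J+\ip{J}{b}$ on $S\times[0,\tau]$ and $\ip{J}{\be}=0$ on $\p S$. Then
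\[
\|\psi(\cdot,\tau)\|_{0,\gamma}\le C(\sup|\psi|+\sup|f|),
\]
where $\gamma\in(0,1)$ and $C$ depend only on $n,\Lambda,\tau$.
\item[(P2)] \emph{H\"older gradient estimate} \cite[Ch.~10, \S2]{LU}, \cite[Theorem 2]{Lie88}. If $\dive(\n\varphi/v)=g$, \eqref{bc} holds, and $|\varphi|+|\n\varphi|+|g|\le\Lambda$, then $\|\varphi\|_{1,\alpha}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $n,\theta,\Lambda$.
\item[(P3)] \emph{Linear Schauder estimate} \cite[Ch.~5]{Lie13}. If $\dive(B\n\psi+f)=0$ in $S$, $\ip{B\n\psi+f}{\be}=0$ on $\p S$, and $\|B\|_{0,\gamma}\le\Lambda$, then $\|\psi\|_{1,\gamma}\le C(\|\psi\|_0+\|f\|_{0,\gamma})$, where $C=C(n,\gamma,\Lambda)$.
\end{itemize}
Only the interior De Giorgi--Nash theorem is involved in (P1), since even reflection across $\p S$ produces a weak solution on the whole sphere. The linear form of the bound follows on dividing $\psi$ and $f$ by $\sup|\psi|+\sup|f|$.

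\begin{prop}\label{ell}
Let $\varphi\in C^\infty(S)$ satisfy \eqref{bc} and \eqref{C1}. Then, for $0<\gamma\le\alpha$,
\[
\|\varphi\|_{2,\gamma}\le C(1+\|q\|_{0,\gamma}),
\]
where $\alpha$ is the exponent in \textup{(P2)} and $C$ depends only on $n,\theta,\gamma$ and the constant in \eqref{C1}.
\end{prop}

\begin{proof}
Put $g=n/v-q$. By \eqref{q} and (P2), $\|a\|_{0,\gamma}\le C$ and $\|g\|_{0,\gamma}\le C(1+\|q\|_{0,\gamma})$. Away from $\p S$, the claim is the interior Schauder estimate for $a^{ij}\varphi_{ij}=g$ \cite[Ch.~6]{GT}.

Let $Y=z_i\p_j-z_j\p_i$ with $i,j\le n$. This field generates rotations of $S$; it is divergence free and tangent to $\p S$. Differentiating \eqref{q} and \eqref{bc} along these rotations gives
\[
\dive\big(a\n(Y\varphi)-gY\big)=0,\qquad \ip{a\n(Y\varphi)-gY}{\be}=0\ \text{ on }\p S .
\]
Thus $\|Y\varphi\|_{1,\gamma}\le C(1+\|g\|_{0,\gamma})$ by (P3). Near $\p S$ the fields $Y$ span the tangent spaces of the parallels. This estimates every component of $\n^2\varphi$ there except the pure meridional one, which is recovered from $a^{ij}\varphi_{ij}=g$.
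\end{proof}

Any smooth family of functions satisfying \eqref{bc} obeys
\begin{equation}\label{qt}
q_t=\dive J+n\ip{J}{\n\varphi},\qquad\ip{J}{\be}=0\ \text{ on }\p S,\qquad\text{where }J=-a\n\varphi_t .
\end{equation}
Indeed, $J=-\p_t(\n\varphi/v)$ and $\ip{J}{\n\varphi}=\p_t(1/v)$, so this is the time derivative of \eqref{q} and \eqref{bc}.

\begin{prop}\label{C2}
We have $T=\infty$, and for each $\tau>0$ all derivatives of $\varphi$ are bounded on $S\times[\tau,\infty)$.
\end{prop}

\begin{proof}
Fix $0<2\tau<T'<T$ and set
\[
K=\sup_{\tau\le t\le T'}\|\varphi(t)\|_2,\qquad N=\sup_{\tau\le t\le T'}\|\varphi(t)\|_{2,\gamma},
\]
with $\gamma$ chosen below. Constants may depend on $\Sigma_0$ and $\tau$, but not on $T'$. By \eqref{scalar}, the flux in \eqref{qt} is
\[
J=B\n q+f,\qquad B=\frac{nm}{q^2}\,a,\qquad f=-\frac nq\,a\n m .
\]
By \eqref{C1}, the eigenvalues of $B$ lie in $[C^{-1},C]$, the drift $b=n\n\varphi$ is bounded, and $|f|\le C(1+K)$ on $[\tau,T']$. Let $\gamma$ be the smaller of the exponents in (P1) and (P2); it does not depend on $K$. Applying (P1) on $[t-\tau,t]$ gives
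\[
\|q(t)\|_{0,\gamma}\le C(1+K)\qquad\text{for }2\tau\le t\le T'.
\]
Since $\varphi$ is smooth on the fixed interval $[\tau,2\tau]$, Proposition \ref{ell} yields $N\le C(1+K)$. On the other hand, the interpolation inequality
\begin{equation}\label{interp}
\|\psi\|_2\le C\|\psi\|_{0,\gamma}^{\gamma/2}\,\|\psi\|_{2,\gamma}^{1-\gamma/2}
\end{equation}
and \eqref{C1} give $K\le CN^{1-\gamma/2}$. Hence $N\le C$.

Now \eqref{scalar} bounds $\|\varphi_t(t)\|_{0,\gamma}$, so $\|\varphi(t)-\varphi(s)\|_{0,\gamma}\le C|t-s|$. By \eqref{interp}, $\|\varphi(t)-\varphi(s)\|_2\le C|t-s|^{\gamma/2}$. Using \eqref{scalar} once more, $\varphi$ is bounded in $C^{2+\gamma,1+\gamma/2}(S\times[\tau,T))$. Since $q\ge C^{-1}$, (P0) finishes the proof.
\end{proof}

\subsection{Convergence and the Minkowski-type inequality}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence and the estimates are given by Proposition \ref{C2}. By Proposition \ref{comp}, $\max_S(\varphi-\varphi_*)$ decreases to a finite limit, which we call $\log r$. Let $t_j\to\infty$. A subsequence of $\varphi(\cdot,t_j+\cdot)$ converges smoothly on $S\times[0,1]$ to a solution $\bar\varphi$ with $q>0$, and $\max_S(\bar\varphi-\varphi_*)=\log r$ at every time. Proposition \ref{comp} gives $\bar\varphi=\varphi_*+\log r$. This limit does not depend on the sequence, so $\Sigma_t\to\C_{\theta,r}$ smoothly. The radius is determined by the conservation of $V$.
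\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $H>0$, run the flow from $\Sigma$. Corollary \ref{first} and Theorem \ref{thm1} give $V(\Sigma)=V(\C_{\theta,r})$ and $W(\Sigma)\ge W(\C_{\theta,r})$, which is \eqref{mink}.

Suppose next that $H\ge0$. Then $H\not\equiv0$, since otherwise $x_{n+1}$ would be harmonic on $\Sigma$ with zero boundary values. Use (P0) to solve $\varphi_t=-q$ with \eqref{bc} for a short time, starting from $\Sigma$. Now \eqref{qt} holds with $J=a\n q$, so the strong maximum principle and Hopf's lemma give $q>0$ for $t>0$. Thus $\Sigma$ is a $C^2$ limit of star-shaped, strictly mean convex capillary hypersurfaces, and \eqref{mink} follows.

Caps give equality. Conversely, suppose that equality holds, and put $\lambda=W(\Sigma)/V(\Sigma)>0$. Let $U$ be the nonempty set of interior points of $\Sigma$ where $H>0$. For $\eta\in C_c^\infty(U)$ and small $|s|$, the variation $x+s\eta\nu$ is still star-shaped, mean convex and capillary, with the same boundary. So $W/V^{(n-1)/n}$ is minimal at $s=0$. The classical first variations of $|\Sigma|$ and $\int H$ are $\int\eta H$ and $\int\eta(H^2-|h|^2)$. Consequently
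\begin{equation}\label{EL}
\frac{n-1}n\lambda H=H^2-|h|^2\le\frac{n-1}nH^2\qquad\text{on }U .
\end{equation}
Hence $H\ge\lambda$ on $U$. So $U$ is both open and closed in the connected interior of $\Sigma$, and $H\ge\lambda$ everywhere. By \eqref{VW}, $\lambda$ is the average of $H$ with respect to $F(\nu)\,dA$, so $H\equiv\lambda$. Then equality holds in \eqref{EL}, and $\Sigma$ is totally umbilical with $H>0$. It is therefore a spherical cap.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo, L. Mazzieri, Minkowski inequalities via nonlinear potential theory. \emph{Arch. Ration. Mech. Anal.} \textbf{244} (2022), 51--85.

\bibitem{DGX} F. Della Pietra, N. Gavitone, C. Xia, Motion of level sets by inverse anisotropic mean curvature. arXiv:1804.06639.

\bibitem{Ger} C. Gerhardt, Flow of nonconvex hypersurfaces into spheres. \emph{J. Differential Geom.} \textbf{32} (1990), 299--314.

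\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}. 2nd ed., Springer, 1983.

\bibitem{GL} P. Guan, J. Li, The quermassintegral inequalities for $k$-convex starshaped domains. \emph{Adv. Math.} \textbf{221} (2009), 1725--1732.

\bibitem{HWYZ} Y. Hu, Y. Wei, B. Yang, T. Zhou, A complete family of Alexandrov--Fenchel inequalities for convex capillary hypersurfaces in the half-space. \emph{Math. Ann.} (2024); arXiv:2209.12479.

\bibitem{HI} G. Huisken, T. Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality. \emph{J. Differential Geom.} \textbf{59} (2001), 353--437.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}. Amer. Math. Soc., 1968.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}. Academic Press, 1968.

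\bibitem{LL} J. Li, X. Li, Minkowski inequality for surfaces. arXiv:2612.06212.

\bibitem{Lie88} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} \textbf{12} (1988), 1203--1219.

\bibitem{Lie13} G. M. Lieberman, \emph{Oblique derivative problems for elliptic equations}. World Scientific, 2013.

\bibitem{LXZ} Z. Lu, C. Xia, X. Zhang, Capillary Schwarz symmetrization in the half-space. \emph{Adv. Nonlinear Stud.} \textbf{23} (2023).

\bibitem{Lun} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}. Birkh\"auser, 1995.

\bibitem{Mar} T. Marquardt, Inverse mean curvature flow for star-shaped hypersurfaces evolving in a cone. \emph{J. Geom. Anal.} \textbf{23} (2013), 1303--1313.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng, C. Xia, Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II. arXiv:2408.13655.

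\bibitem{Urb} J. Urbas, On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures. \emph{Math. Z.} \textbf{205} (1990), 355--372.

\bibitem{WWX1} G. Wang, L. Weng, C. Xia, Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary. \emph{Math. Ann.} \textbf{388} (2024), 2121--2154.

\bibitem{WWX} G. Wang, L. Weng, C. Xia, A Minkowski-type inequality for capillary hypersurfaces in a half-space. arXiv:2209.13516.

\bibitem{Xia} C. Xia, Inverse anisotropic mean curvature flow and a Minkowski type inequality. \emph{Adv. Math.} \textbf{315} (2017), 102--129.

\end{thebibliography}
\end{document}
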